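\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\CB}{\mathbf{CB}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\title{Waves in a Spatial Queue: a Short Proof via Wald's Martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Aldous's model of a long queue, each departure causes a random number $W$ of customers to step forward.
We give a short proof that the long-run frequency of $\{W>n\}$ is asymptotic to $1/(\sigma\sqrt{\pi n})$, where $\sigma^2$ is the variance of the distance at which a customer stops behind the next.
One martingale calculation yields the upper bound, the lower bound and the constant.
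We then deduce the scaling limit to coalescing Brownian motion, for which only an outline proof was available, and show that it holds without time-averaging, as Aldous conjectured.
\end{abstract}

\section{Introduction}

Anyone who has stood far back in a long line knows that a steady server does not produce steady progress.
One waits through several departures and then walks several paces at once.
Aldous \cite{A} explained this by a model in which each departure sends a wave of motion down the line, and the wave dies at the first person who finds the gap ahead too small to be worth closing.
He proved that waves pass rank $n$ with frequency of order $n^{-1/2}$, and outlined how the exact asymptotics follow from a scaling limit.
In this paper we obtain the exact asymptotics directly, and use them to prove the scaling limit.

Here is the model.
Fix $0<c_-<c^+$ and a probability measure $\mu$ on $[c_-,c^+]$ with mean $1$ and variance $\sigma^2>0$.
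Number the customers $0,1,2,\ldots$.
At time $t\le s$, customer $s$ has \emph{rank} $s-t$ and \emph{position} $Y_s(t)$, and $X_i(t)=Y_{t+i}(t)$ denotes the position of the customer of rank $i$.
Initially $Y_0(0)=0$ and the spacings $Y_s(0)-Y_{s-1}(0)$ are arbitrary in $[c_-,c^+]$.
Take i.i.d.($\mu$) variables $(\xi_{s,t},\ 0\le t<s)$.
At time $t\ge1$ customer $t-1$ leaves, customer $t$ moves to $Y_t(t)=0$, and successively for $s>t$
\begin{equation}\label{rule}
Y_s(t)=\begin{cases}
Y_{s-1}(t)+\xi_{s,t}&\mbox{if } Y_s(t-1)-Y_{s-1}(t)>c^+,\\
Y_s(t-1)&\mbox{otherwise.}
\end{cases}
\end{equation}
All spacings stay in $[c_-,c^+]$, every move is strictly forward, and a customer can move only if the one ahead does.
So the customers who move at time $t$ are those of rank less than some $W(t)\in\{1,2,\ldots,\infty\}$, called the \emph{wave length}.

\begin{Theorem}\label{T:rate}
If $\tau_n/n\to\infty$ then
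\[
\frac1{\tau_n}\sum_{t=1}^{\tau_n}\Pr(W(t)>n)\ \sim\ \frac1{\sigma\sqrt{\pi n}}\quad\mbox{as }n\to\infty .
\]
The initial distribution is arbitrary and may depend on $n$.
\end{Theorem}

Write $\rho^+(n)$ and $\rho_-(n)$ for the upper and lower limits of $\tau^{-1}\sum_{t=1}^\tau\Pr(W(t)>n)$ as $\tau\to\infty$.

\begin{Corollary}\label{C:rate}
For any initial distribution, $\rho_-(n)\sim\rho^+(n)\sim1/(\sigma\sqrt{\pi n})$.
There are constants $0<a_-<a^+<\infty$, not depending on that distribution, such that
$a_-n^{-1/2}\le\rho_-(n)\le\rho^+(n)\le a^+n^{-1/2}$ for all $n\ge1$.
\end{Corollary}

To deduce this, choose $\tau_n\ge n^2$ at which the average is within $1/n$ of $\rho^+(n)$, or of $\rho_-(n)$.
The bounds extend to small $n$ because $\rho_-$ is nonincreasing and $\rho^+\le1$.

Corollary \ref{C:rate} comprises Proposition 2 and Theorem 3 of \cite{A} (we use the numbering of the arXiv version).
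The constant appears there as $\rho_1/\sigma$, where $\rho_1$ is the particle density at time $1$ of standard coalescing Brownian motion (CBM), and $\rho_1=\pi^{-1/2}$ by \cite[Proposition 2.7]{SSS}.
The remaining theorem of \cite{A}, Theorem 17, says that the rescaled queue converges to CBM.
We prove a stronger form of it as Theorem \ref{T:CBM}.

\subsection{Outline of proofs}

Follow one wave down the line, and let $D_i$ be the distance moved by the customer of rank $i$.
The increment $D_i-D_{i-1}$ is that customer's old spacing minus the new one.
So $(D_i)$ is nearly a symmetric random walk with step variance $2\sigma^2$, and $W$ is the time at which it hits $0$.
For small $\lambda$, Wald's martingale then suggests
\[
\Ex\big(1-e^{-\sigma^2\lambda^2W}\big)\approx\lambda\,\Ex D_m\approx\lambda ,
\]
where $m$ is a large fixed rank and the second step expresses that the queue advances at unit speed.
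Inverting this Laplace transform gives Theorem \ref{T:rate}.

The random walk approximation fails where the current wave ends, and where it crosses the end of an earlier wave.
The point of the proof is that the end of a wave is crossed only once, because the crossing erases it.
So each wave is responsible for a bounded number of errors, each of size $O(\lambda)$, and only waves longer than $m$ cause errors beyond rank $m$.
With $m=1$ this gives an upper bound of the right order.
That bound shows that waves longer than $m$ are rare, so for large $m$ the same estimate is sharp.

Section \ref{sec:rate} carries this out and is the whole proof of Theorem \ref{T:rate}.
In section \ref{sec:CBM}, Donsker's theorem gives the CBM limit for finitely many paths, and the exact constant shows that there are no other paths.

\subsection{Remarks on the model and related work}

Rule (\ref{rule}) is the model as described in words in \cite{A}.
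The recursion displayed there differs by one index: it compares the old position with the customer's own proposed position, rather than with that of the customer ahead.
Under that reading the spacings lie in $[c_-,2c^+]$, and our proofs apply with $2c^+$ in place of $c^+$.

We know of no proof of these results other than \cite{A}.
There the upper bound uses stochastic domination of the spacings left by a long wave and a recursion over scales.
The lower bound has a separate proof, and the constant is derived from the CBM limit.
We use none of the lemmas of \cite{A}, but we borrow several ideas from it: the decomposition into blocks (section \ref{sec:blocks}), the comparison of one customer's positions at two times (Lemma \ref{L:breaks}), and the coding of the queue by coalescing paths that are compared with independent walks.

The exponential martingale goes back to Wald \cite{Wald}, and the inversion is the usual proof of Karamata's Tauberian theorem \cite[Chapter XIII]{F}.
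Computing the density of coalescing walks on the line from the survival of the gap between two neighbors is classical; see \cite{Arratia,BG}.
Excluding extra paths by matching first moments is the method of Newman, Ravishankar and Sun \cite{NRS}.
The second moment bound in Lemma \ref{L:breaks} is Khas'minskii's argument \cite{K}.

\section{The rate of long waves}\label{sec:rate}

The letter $C$ denotes positive constants depending only on $\mu,c_-,c^+$, and in this section so do the constants in $O(\cdot)$.
All estimates are uniform in the initial configuration, so we take it to be deterministic.
Put $\kappa=c_-/c^+$ and
\[
N_j(a,b)=\#\{t:\ a<t\le b,\ W(t)>j\}.
\]

\subsection{Blocks and breaks}\label{sec:blocks}

We reveal the randomness one customer at a time.
Let $\GG_s$ be generated by the $\xi_{r,u}$ with $r\le s$.
By (\ref{rule}), the entire trajectory of customer $s$ is $\GG_s$-measurable.

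For $t\le s$, let $\ell_s(t)$ be the last time up to $t$ at which customer $s$ moves, or $0$ if there is none.
For $s>t$ we have $\ell_s(t)\le\ell_{s-1}(t)$.
If $\ell_s(t)=\ell_{s-1}(t)\ge1$, the two customers were put in place by the same wave and belong to the same block.
Otherwise we call $s$ a \emph{break at time $t$}.
Define
\[
\zeta_s(t)=\xi_{s,\,\ell_{s-1}(t)},\qquad s>t .
\]
The variables $\xi_{s,0}$, which do not appear in (\ref{rule}), serve only in this definition.

\begin{Lemma}\label{L:blocks}
Let $s>t\ge0$.

(a) Given $\GG_{s-1}$, the variable $\zeta_s(t)$ has law $\mu$. Such variables for several times $t$ are conditionally independent where their indices $\ell_{s-1}(t)$ are distinct.

(b) The spacing $Y_s(t)-Y_{s-1}(t)$ equals $\zeta_s(t)$ unless $s$ is a break at time $t$, and always differs from it by at most $c^+$.

(c) If $s$ is a break at time $t$ and $u=\ell_{s-1}(t)\ge1$, then $s=u+W(u)$.

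(d) If $a\le t$ and customer $s$ does not move during $(a,t]$, then $s-t\ge\kappa(s-a)$.
\end{Lemma}

\noindent{\bf Proof.}
For (a), the indices are $\GG_{s-1}$-measurable and the $\xi_{s,u}$ are independent of $\GG_{s-1}$.
Part (b) is immediate from (\ref{rule}).
In (c), the wave at time $u$ moved $s-1$ but not $s$.
For (d), $c_-(s-a)\le Y_s(a)=Y_s(t)\le c^+(s-t)$.
\qed

\subsection{The martingale estimate}

For $\lambda>0$ and independent $\xi,\xi'$ with law $\mu$, put
\[
z=z(\lambda)=1/\Ex e^{\lambda(\xi-\xi')} .
\]
Then $z$ decreases continuously from $1$, and $-\log z\sim\sigma^2\lambda^2$ as $\lambda\downarrow0$.
In particular $-\log z$ is of order $\lambda^2$ on $(0,1]$.
We set $z^\infty=0$.
When we study the waves after time $a$, the breaks already present contribute a boundary term
\begin{equation}\label{R}
R_a(\lambda)=\sum_{i\ge1}z^{\kappa i}\,\Pr(a+i\mbox{ is a break at time }a).
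\end{equation}
For Theorem \ref{T:rate} we need only the trivial bound $R_a(\lambda)\le C\lambda^{-2}$, valid for $\lambda\le1$.

\begin{Proposition}\label{P:key}
For integers $0\le a<b$ and $m\ge1$, with $L=b-a$, and for $0<\lambda\le1/m$,
\[
\Big|\,\frac1\lambda\sum_{t=a+1}^b\Ex\big(1-z^{W(t)}\big)-L\,\Big|
\le C\big(\Ex N_m(a,b)+m+R_a(\lambda)+\lambda m^2L\big).
\]
\end{Proposition}

\noindent{\bf Proof.}
\emph{One wave.}
Fix $t\ge1$ and write
\[
W=W(t),\qquad D_i=Y_{t+i}(t-1)-Y_{t+i}(t),\qquad \Delta_i=\zeta_{t+i}(t-1)-\zeta_{t+i}(t).
\]
Thus $D_i\ge0$, and $D_i=0$ for $i\ge W$.
Let $J_{t,i}$ be the indicator that $t+i$ is a break at time $t-1$.

The event $\{W\ge i\}$ says that customer $t+i-1$ moves at time $t$.
It belongs to $\GG_{t+i-1}$, and on it Lemma \ref{L:blocks}(a) gives $\Ex(ze^{-\lambda\Delta_i}\mid\GG_{t+i-1})=1$.
Therefore
\begin{align*}
\Ex z^{(W-m)^+}-\Ex e^{-\lambda D_m}
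&=\Ex\sum_{m<i\le W}\big(z^{i-m}e^{-\lambda D_i}-z^{i-m-1}e^{-\lambda D_{i-1}}\big)\\
&=\Ex\sum_{m<i\le W}z^{i-m}\big(e^{-\lambda D_i}-e^{-\lambda(D_{i-1}+\Delta_i)}\big).
\end{align*}
The sums converge absolutely because $z<1$.
For $i\le W$, customer $t+i$ is a break at time $t$ only if $i=W$.
So by Lemma \ref{L:blocks}(b), $D_i=D_{i-1}+\Delta_i$ unless $i=W$ or $J_{t,i}=1$.
In those cases the last bracket is $O(\lambda)$, since $D_i$ and $D_{i-1}+\Delta_i$ are at least $-c^+$ and differ by at most $2c^+$.

We now expand the left side.
We have $0\le z^{(W-m)^+}-z^W\le m(1-z)=O(m\lambda^2)$.
Since $D_m\le c^+(m+1)$, we have $e^{-\lambda D_m}=1-\lambda D_m+O(\lambda^2m^2)$.
Also $D_m=X_{m+1}(t-1)-X_m(t)$, so Lemma \ref{L:blocks}(a,b) gives
\[
\Ex D_m=1+\Ex X_m(t-1)-\Ex X_m(t)+O(\Ex J_{t,m}).
\]
Combining these facts with $z^{-m}\le C$, we obtain
\begin{align}
\lambda^{-1}\Ex\big(1-z^{W(t)}\big)={}&1+\Ex X_m(t-1)-\Ex X_m(t)\nonumber\\
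&+O\Big(\lambda m^2+\Pr(W(t)>m)+\Ex\sum_{i=m}^{\max(m,W(t))}z^iJ_{t,i}\Big).\label{one}
\end{align}

\emph{Summing over waves.}
Sum (\ref{one}) over $a<t\le b$.
The terms in $X_m$ telescope to $O(m)$, so it remains to bound the terms $z^iJ_{t,i}$.
Take a pair $(t,i)$ occurring in the sum with $J_{t,i}=1$, and put
\[
s=t+i,\qquad u=\ell_{s-1}(t-1).
\]
Each $(s,u)$ arises from at most two pairs.
Indeed, either $i=m$ and $t=s-m$, or $m<i\le W(t)$ and $t$ is the first time after $u$ at which customer $s-1$ moves.

Suppose $u>a$.
By Lemma \ref{L:blocks}(c), $u$ determines $s$, and $W(u)=s-u>m$.
So there are at most $2N_m(a,b)$ such pairs.

Suppose $u\le a$.
Then neither $s-1$ nor $s$ moves during $(a,t-1]$.
So $s$ is a break at time $a$, and $s$ determines $u=\ell_{s-1}(a)$.
Lemma \ref{L:blocks}(d) gives $i+1\ge\kappa(s-a)$, so $z^i\le Cz^{\kappa(s-a)}$.
These pairs contribute at most $CR_a(\lambda)$ in expectation.
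\qed

\subsection{The upper bound and the constant}

Take $m=1$ and $\lambda=n^{-1/2}$ in Proposition \ref{P:key}.
The right side is at most $C(L+n)$, and $1-z^{W(t)}\ge1-z^n\ge1/C$ when $W(t)>n$.
Hence
\begin{equation}\label{UB}
\Ex N_n(a,b)\le C\,(b-a+n)\,n^{-1/2},\qquad n\ge1 .
\end{equation}
Feeding this back into Proposition \ref{P:key} gives the constant.

\begin{Proposition}\label{P:sharp}
Let $(a_n,b_n]$ be intervals of lengths $L_n\to\infty$.
Suppose $R_{a_n}(\lambda_n)=o(L_n)$ whenever $\lambda_n$ is of order $n^{-1/2}$.
Then for each $x>0$
\[
\Ex N_{nx}(a_n,b_n)\sim\frac{L_n}{\sigma\sqrt{\pi nx}} .
\]
The initial configuration may depend on $n$.
\end{Proposition}

\noindent{\bf Proof.}
Fix $\alpha>0$ and choose $\lambda_n$ so that $z(\lambda_n)=e^{-\alpha/n}$.
Then $\lambda_n\sim\sqrt\alpha/(\sigma\sqrt n)$.
For each fixed $m$, Proposition \ref{P:key} and (\ref{UB}) give
\[
\limsup_{n\to\infty}\Big|\frac1{\lambda_nL_n}\sum_{t=a_n+1}^{b_n}\Ex\big(1-e^{-\alpha W(t)/n}\big)-1\Big|\le Cm^{-1/2}.
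\]
So the left side is $0$.
Put $q_n(x)=\sigma\sqrt n\,L_n^{-1}\,\Ex N_{nx}(a_n,b_n)$.
Then
\[
\int_0^\infty e^{-\alpha x}q_n(x)\,dx
=\frac{\sigma\sqrt n}{\alpha L_n}\sum_{t=a_n+1}^{b_n}\Ex\big(1-e^{-\alpha W(t)/n}\big)
\to\alpha^{-1/2}=\int_0^\infty\frac{e^{-\alpha x}}{\sqrt{\pi x}}\,dx .
\]
For measures on $[0,\infty)$, convergence of Laplace transforms at every $\alpha>0$ implies convergence of distribution functions at continuity points of the limit \cite[XIII.1, Theorem 2a]{F}.
So the integral of $q_n$ over each bounded interval converges to that of $(\pi x)^{-1/2}$.
Since $q_n$ is nonincreasing, $q_n(x)$ lies between its averages over $[x,x+h]$ and $[x-h,x]$.
Letting $n\to\infty$ and then $h\downarrow0$ gives $q_n(x)\to(\pi x)^{-1/2}$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{T:rate}.}
Apply Proposition \ref{P:sharp} to $(0,\tau_n]$ with $x=1$.
Its hypothesis holds because $R_0(\lambda_n)\le C\lambda_n^{-2}=o(\tau_n)$.
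\qed

\section{The CBM limit}\label{sec:CBM}

\subsection{Notation and statement of result}

In standard CBM \cite{Arratia,SSS}, Brownian paths $B(y,\cdot)$ start from all points $y$ at time $0$, move independently until they meet, and then move together.
The dyadic starting points already produce all the particles present at positive times.
Let $\CB$ be the family of distinct restrictions of these paths to $[1,\infty)$.

As in \cite{A}, code the configuration at time $t$ by the function
\[
G(t,x)=\max\{s\ge t:\ Y_s(t)\le x\}-x,\qquad x\ge0 .
\]
Customers only move forward, so $G(t,x)$ is nondecreasing in $t$.
If $t'<t$ and customer $s\ge t$ does not move during $(t',t]$, then neither does anyone behind, and so
\begin{equation}\label{merge}
G(t',x)=G(t,x)\quad\mbox{for all }x\ge Y_s(t).
\end{equation}
Given times $t_n$, define (whenever the first argument of $G$ is nonnegative)
\[
H_n(y,x)=\frac{G(t_n+\lfloor\sigma\sqrt n\,y\rfloor,\ nx)-t_n}{\sigma\sqrt n}.
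\]
Let $\bF^{(n)}$ be the family of distinct restrictions of the functions $H_n(y,\cdot)$ to $[1,\infty)$.
This is the family of \cite{A}, with the factor $\sigma$ in the denominator that is needed for the limit to be standard.
Its members have jumps of size $1/(\sigma\sqrt n)$.
The \emph{coalescing time} of two functions is the least $x$ from which they agree.
For an interval $I$, write $\bF^{(n)}[I]$ and $\CB[I]$ for the lists, in increasing order, of the members $f$ with $f(1)\in I$.

\begin{Theorem}\label{T:CBM}
Let $t_n$ be deterministic, or random and independent of the queue, with $\Pr(t_n\ge n^2)\to1$.
For any initial distributions, the $\bF^{(n)}$ and $\CB$ can be coupled so that the following holds for every bounded interval $I$.
With probability tending to $1$, the lists $\bF^{(n)}[I]$ and $\CB[I]$ have the same length.
Their corresponding members converge in probability, uniformly on compact sets, and the coalescing times of corresponding pairs converge in probability.
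\end{Theorem}

The topology in \cite{A} asks for the same convergence of functions and coalescing times, but requires only a surjection between the lists.
By passing to almost surely convergent subsequences, we see that Theorem \ref{T:CBM} gives $\bF^{(n)}\to\CB$ in distribution in that topology.
Taking $t_n$ uniform on $\{1,\ldots,\tau_n\}$ with $\tau_n/n^2\to\infty$ gives Theorem 17 of \cite{A}.
Taking $t_n$ deterministic gives the conjecture stated just after it.

\subsection{Breaks are rare}

Let $K_n(t)$ be the number of breaks at time $t$ among customers $t+1,\ldots,t+n$.
By Lemma \ref{L:blocks}(a,b), the variables $(\zeta_{t+j}(t),\ j\ge1)$ are i.i.d.($\mu$), and
\begin{equation}\label{walk}
\max_{i\le n}\Big|X_i(t)-\sum_{j=1}^i\zeta_{t+j}(t)\Big|\le c^+K_n(t).
\end{equation}

\begin{Lemma}\label{L:breaks}
$\Ex K_n(t)\le C(n^{3/8}+n^2/t)$ for all $n,t\ge1$.
\end{Lemma}

\noindent{\bf Proof.}
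For $1\le r\le t$, let $M_r$ be the number of moves of customer $t$ during $(t-r,t]$.
A move at a time $u$ with $2^k\le t-u<2^{k+1}$ requires $W(u)>2^k$.
Applying (\ref{UB}) to each such range of times gives $\Ex M_r\le C\sqrt r$.
This holds for every initial configuration.
So by the Markov property, the conditional mean number of moves following any one of these moves is also at most $C\sqrt r$.
Counting pairs of moves gives $\Ex M_r^2\le Cr$.

As $s$ increases from $t$, the value $\ell_s(t)$ is nonincreasing.
While it is positive, it is a time at which customer $t$ moved, and the breaks are its strict decreases.
Hence
\begin{equation}\label{KM}
K_n(t)\le M_r\quad\mbox{on the event }\{\ell_{t+n}(t)>t-r\}.
\end{equation}
If $t\ge n/\kappa$, then by Lemma \ref{L:blocks}(d) this event is certain for $r=\lfloor n/\kappa\rfloor$.
Using (\ref{walk}) we conclude that
\begin{equation}\label{crude}
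\Ex K_n(t)^2\le Cn,\qquad \Ex|X_n(t)-n|\le C\sqrt n,\qquad t\ge n/\kappa .
\end{equation}

Since $K_n(t)\le n$, it suffices to prove the lemma for $t\ge3n/\kappa$.
Take $r=\lceil n^{3/4}\rceil$.
If the event in (\ref{KM}) fails then $X_n(t)=X_{n+r}(t-r)$, so
\[
|X_n(t)-n|+|X_{n+r}(t-r)-(n+r)|\ge r .
\]
By (\ref{crude}) and Markov's inequality, this has probability at most $Cn^{-1/4}$.
By (\ref{KM}), (\ref{crude}) and the Cauchy--Schwarz inequality,
$\Ex K_n(t)\le C\sqrt r+C(n\cdot n^{-1/4})^{1/2}\le Cn^{3/8}$.
\qed

\medskip
Summation by parts in (\ref{R}) now gives, for $a\ge1$ and $\lambda\le1$,
\[
R_a(\lambda)=(1-z^\kappa)\sum_{i\ge1}z^{\kappa i}\,\Ex K_i(a)\le C\big(\lambda^{-3/4}+\lambda^{-4}/a\big).
\]
This is $O(n^{3/8})$ when $\lambda$ is of order $n^{-1/2}$ and $a\ge n^2/2$.
So Proposition \ref{P:sharp} applies to intervals of length of order $\sqrt n$ that start after time $n^2/2$.

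\subsection{Proof of Theorem \ref{T:CBM}}

We may assume $t_n\ge n^2$.
In Steps 1 and 2 we take $t_n$ and the initial configurations to be deterministic.
Their conclusions hold along every such sequence, hence uniformly, and so extend to the random case by conditioning.

\medskip\noindent{\bf Step 1. Finitely many paths.}
Fix $y_1<\cdots<y_k$.
We show that the functions $H_n(y_j,\cdot)$ on $[0,\infty)$, together with their coalescing times, converge in distribution to those of the $B(y_j,\cdot)$.

Put $T_j=t_n+\lfloor\sigma\sqrt n\,y_j\rfloor$.
For $j\ge2$, let $s_j$ be the first customer $s\ge T_j$ who does not move during $(T_{j-1},T_j]$, and put $\gamma_j=Y_{s_j}(T_j)/n$.
Set $s_j=\gamma_j=\infty$ if there is no such customer, or if $j=1$.
Define $\zeta^j_s=\zeta_s(T_j)$ for $T_j<s\le s_j$, and let the remaining $\zeta^j_s$ be new independent variables with law $\mu$.

The event $\{T_j<s\le s_j\}$ belongs to $\GG_{s-1}$.
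On it, $\ell_{s-1}(T_j)$ lies in $(T_{j-1},T_j]$, or in $[0,T_1]$ if $j=1$.
These intervals are disjoint, so by Lemma \ref{L:blocks}(a) and induction on $s$, the whole array $(\zeta^j_s)$ is i.i.d.($\mu$).
By Donsker's theorem the processes
\[
V_j(x)=y_j+\frac1{\sigma\sqrt n}\sum_{1\le i\le nx}\big(1-\zeta^j_{T_j+i}\big)
\]
converge jointly to independent Brownian motions $\beta_j$ started at the $y_j$.

Fix $A<\infty$.
For $x\le\min(A,\gamma_j)$, let $i$ be the largest rank with $X_i(T_j)\le nx$.
Then $T_j+i\le s_j$ and $i\le nA/c_-$, and $G(T_j,nx)=T_j+i-nx$.
By (\ref{walk}) and Lemma \ref{L:breaks}, uniformly in such $x$,
\[
H_n(y_j,x)=y_j+\frac{i-nx}{\sigma\sqrt n}+o(1)=V_j(i/n)+o_P(1).
\]
In particular $i/n-x\to0$ uniformly in probability.
Since $\beta_j$ is continuous, it follows that
\begin{equation}\label{follow}
\sup_{x\le\min(A,\gamma_j)}|H_n(y_j,x)-V_j(x)|\to0\quad\mbox{in probability.}
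\end{equation}
By Skorokhod's representation we may suppose that (\ref{follow}), for all $A$, and the locally uniform convergence $V_j\to\beta_j$ hold almost surely.

Construct CBM by letting $B(y_1,\cdot)=\beta_1$, and letting $B(y_j,\cdot)$ follow $\beta_j$ until the time $g_j$ at which it meets $B(y_{j-1},\cdot)$.
Suppose inductively that $H_n(y_{j-1},\cdot)\to B(y_{j-1},\cdot)$ locally uniformly.
The difference $\beta_j-B(y_{j-1},\cdot)$ is a Brownian motion of variance $2$.
So $g_j<\infty$, and the difference is positive before $g_j$ and takes negative values arbitrarily soon after it.

By (\ref{merge}), $H_n(y_j,\cdot)=H_n(y_{j-1},\cdot)$ on $[\gamma_j,\infty)$.
Applying (\ref{follow}) at $x=\gamma_j$ therefore gives $\liminf\gamma_j\ge g_j$.
Since $H_n(y_j,\cdot)\ge H_n(y_{j-1},\cdot)$ everywhere, (\ref{follow}) also gives $\limsup\gamma_j\le g_j$.
Thus $\gamma_j\to g_j$ and $H_n(y_j,\cdot)\to B(y_j,\cdot)$ locally uniformly.
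The coalescing time of $H_n(y_{j-1},\cdot)$ and $H_n(y_j,\cdot)$ is at most $\gamma_j$, and their limits differ before $g_j$, so it too tends to $g_j$.
For any other pair, the coalescing time is the maximum of those of the consecutive pairs between them.

\medskip\noindent{\bf Step 2. Counting all paths.}
Fix an integer $w\ge1$, and let $\nu_n$ be the number of members of $\bF^{(n)}$ arising from $y\in[-w,w]$.
We show that
\begin{equation}\label{count}
\limsup_{n\to\infty}\Ex\nu_n\le1+2w/\sqrt\pi .
\end{equation}
The relevant times form an interval $[a_n,b_n]$ with $b_n-a_n\sim2w\sigma\sqrt n$.
By (\ref{merge}), $\nu_n-1$ is at most the number of $t\in(a_n,b_n]$ with $X_{W(t)}(t)>n$, where $X_\infty=\infty$.
Fix $0<\theta<1$.
For each such $t$, either $W(t)>\theta n$ or
\[
\sum_{1\le i\le\theta n}\xi_{t+i,t}>n-c^+ .
\]
The latter event has probability $O(1/n)$ by Chebyshev's inequality, and there are $O(\sqrt n)$ values of $t$.
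By Proposition \ref{P:sharp}, $\Ex N_{\theta n}(a_n,b_n)\to2w/\sqrt{\pi\theta}$.
Letting $\theta\uparrow1$ proves (\ref{count}).

\medskip\noindent{\bf Step 3. There are no extra paths.}
By Step 1 and Skorokhod's representation, we can couple the processes so that almost surely $H_n(y,\cdot)\to B(y,\cdot)$ locally uniformly for all dyadic $y$, and all their coalescing times converge.

Let $\nu_{n,r}$ and $\nu^*_r$ count the members of $\bF^{(n)}$ and of $\CB$ arising from the grid $2^{-r}\Ints\cap[-w,w]$.
Almost surely no two grid paths of CBM coalesce exactly at time $1$.
So for large $n$, two grid points give the same member of $\bF^{(n)}$ if and only if they give the same member of $\CB$.
In particular $\Ex\nu_{n,r}\to\Ex\nu^*_r$, by bounded convergence.
Applying the reflection principle to neighboring grid points gives, with $Z$ standard Normal,
\[
\Ex\nu_r^*=1+2w\,2^r\,\Pr\big(\sqrt2\,|Z|<2^{-r}\big)=1+2w/\sqrt\pi-\varepsilon_r,\qquad\varepsilon_r\downarrow0 .
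\]
By monotone convergence, the grid misses a member of $\CB$ arising from $[-w,w]$ with probability at most $\varepsilon_r$.
By (\ref{count}), the corresponding probability for $\bF^{(n)}$ is at most $\Ex(\nu_n-\nu_{n,r})\le\varepsilon_r+o(1)$.

Now fix a bounded interval $I$ and $\varepsilon>0$.
Choose $w$ so that $B(-w,1)<\inf I$ and $B(w,1)>\sup I$ with probability at least $1-\varepsilon$.
Then choose $r$ with $\varepsilon_r<\varepsilon$.
By monotonicity in $y$, with probability at least $1-3\varepsilon-o(1)$ every member of $\bF^{(n)}[I]$ and of $\CB[I]$ arises from the grid.
Almost surely no grid path of CBM is at an endpoint of $I$ at time $1$.
So on this event, for large $n$, the two lists arise from the same grid points, grouped in the same way.
The grid paths and their coalescing times converge, and $\varepsilon$ is arbitrary, so the theorem follows.
\qed

\section{Final remarks}

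\subsection{Time-averaging}

Although Theorem \ref{T:CBM} needs no averaging, Theorem \ref{T:rate} does need some.
Let $\mu$ be uniform on $[0.99,1.01]$, with $c_-=0.99$ and $c^+=2.5$.
If $X_2(t)\le2.5$ then $W(t+1)=1$, so $X_2(t+1)\ge2.97$ and $X_3(t+1)\ge3.96$.
This forces $W(t+2)\ge3$, and hence $X_2(t+2)\le2.02$.
Starting from $X_i(0)=i$, we therefore have $W(t)=1$ at every odd time.

\subsection{Stationarity}

If the queue is started from any stationary distribution, Theorem \ref{T:rate} reads $\Pr(W(1)>n)\sim1/(\sigma\sqrt{\pi n})$.
We have not settled Conjecture 1 of \cite{A}, on uniqueness of and convergence to a stationary distribution.
The example above shows that, when $c^+$ may lie above the support of $\mu$, the existence of a density is not enough for convergence.

\end{document}
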